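\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ff}{\mathsf{f}}

\title{An ergodic probabilistic cellular automaton whose invariant measure is not Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the invariant measure of a one-dimensional ergodic probabilistic cellular automaton always has the K property. We then construct a uniformly ergodic one whose invariant measure is not a factor of any i.i.d.\ process, and hence is not Bernoulli. This solves a problem of Marcovici, Sablik and Taati.
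\end{abstract}

\section{Introduction}

A \emph{probabilistic cellular automaton (PCA)} updates all sites of a configuration at once and independently, according to a local random rule. It is \emph{ergodic} if its law converges to the same measure from every initial configuration. This measure is shift-invariant, so one can ask where it lies in the classical hierarchy of mixing, K and Bernoulli systems. These classes are different: Ornstein constructed a K system that is not Bernoulli \cite{ornstein}, and Hoffman found such an example among Markov random fields \cite{hoffman}. Nonetheless, the limit of an ergodic PCA is produced from independent noise by a local rule that forgets its input. One might expect it to be Bernoulli.

The available results support this guess. The invariant measure is a finitary factor of an i.i.d.\ process for monotone ergodic PCA \cite{bergsteif}, and whenever coupling from the past succeeds, as it does at high noise \cite{haggstromsteif}; see also \cite{steif}. Recent work obtains Gaussian concentration from such couplings \cite{cgt}, and exponential ergodicity from positive rates and an invariant product measure \cite{mt}. Much less is known in general. A PCA that merely has a unique invariant measure can oscillate between two periodic configurations \cite{cm}, but then it is not ergodic. Coletti and Tisseur asked if the invariant measure of an ergodic PCA can fail to be mixing \cite{ct}. Marcovici, Sablik and Taati \cite{mst} proved mixing under a hypothesis on the speed of convergence, and noted that even ergodicity under the shift was unknown in general. They conjectured the Bernoulli property for most of the classes they studied, and asked for an ergodic PCA whose invariant measure does not have it.

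We borrow the image of doors from the Pacman automaton of de los Santos Ba\~nos and Garc\'ia-Ramos \cite{pacman}. There, doors divide the line into rooms, and a longer room lets signals through less often. With rooms of growing length, the signals that come from far away are too rare to be seen in time averages. Still, a second layer can record one such signal forever. A similar contrast appears here, with different local rules. We have doors of infinitely many levels, and the doors of a high level are modified so rarely that they do not disturb convergence. On the other hand, the label recorded in one such door controls most of the symbols in its room, and this rules out the Bernoulli property.

Other ingredients also have precedents. The labels imitate Feldman's words of widely separated frequencies \cite{feldman}. Encoding each level in the previous one follows G\'acs \cite{gacs} and T\"orm\"a \cite{torma}. The obstruction to Bernoullicity is a weak form of the blowing-up property \cite{martonshields}, and our proof of convergence is a block factorization of entropy in the spirit of \cite{caputoparisi}.

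In this paper we first show that the invariant measure of a one-dimensional ergodic PCA is always K, and thus mixing (Proposition \ref{prop:K}). We then construct a process that is not a factor of any i.i.d.\ process (Theorem \ref{thm:static}), and a uniformly ergodic nearest-neighbour PCA that converges to an extension of it (Theorem \ref{thm:main}). So ergodicity forces the K property but not the Bernoulli property. Our PCA does not have positive rates, and that version of the problem remains open.

\section{Definitions and preliminaries}

All intervals are intervals of integers. Two probability measures are \emph{within} $\varepsilon$ if their total variation distance is at most $\varepsilon$. We write $H(\cdot|\cdot)$ for relative entropy.

\begin{definition}
Let $A$ be a finite set.
\begin{enumerate}
\item A \textbf{PCA} of radius $r$ is a Markov kernel $\Phi$ on $A^\ZZ$ such that, under $\Phi(x,\cdot)$, the coordinates are independent and the $i$th one has law $\varphi(x_{[i-r,i+r]})$, for a fixed local rule $\varphi$.
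\item $\Phi$ is \textbf{ergodic} if there is a measure $\Pi$ such that $\Phi^t(x,E)\to\Pi(E)$ for every $x$ and every cylinder $E$. It is \textbf{uniformly ergodic} if, for each $E$, the convergence is uniform in $x$.
\end{enumerate}
\end{definition}

In this case $\Pi$ is the only invariant measure of $\Phi$, so it is shift-invariant.

\begin{definition}
A shift-invariant measure is a \textbf{factor of i.i.d.} if it is the image of an i.i.d.\ process under a measurable map that commutes with the shift. It is \textbf{Bernoulli} if this map can be taken to be an isomorphism. It has the \textbf{K property} if its Pinsker algebra (its largest factor of zero entropy) is trivial.
\end{definition}

The K property implies mixing of all orders.

\begin{proposition}\label{prop:K}
The invariant measure $\Pi$ of an ergodic PCA has the K property.
\end{proposition}

\begin{proof}
For continuous $f$, dominated convergence gives $\Phi^tf\to\int f\,d\Pi$ in $L^2(\Pi)$. By density this holds for all $f\in L^2(\Pi)$. Let $X^0$ have law $\Pi$. The state $X^t$ at time $t$ is a shift-equivariant function of $(X^0,W)$, where $W$ is a finite-valued i.i.d.\ process independent of $X^0$.

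Suppose that, for every $t$, the variable $f(X^t)$ is a function of $X^0$. Then $f(X^t)=\Phi^tf(X^0)$, so $\operatorname{Var}f=\operatorname{Var}\Phi^tf\to0$ and $f$ is constant. This applies when $f$ is shift-invariant, because $W$ is mixing. Hence $\Pi$ is ergodic under the shift. It then applies when $f$ is Pinsker-measurable, because the Pinsker algebra of a product of ergodic systems is the product of their Pinsker algebras \cite{gtw}, and that of $W$ is trivial.
\end{proof}

We will need two standard facts. The second is Shearer's inequality.

\begin{lemma}\label{lem:conc}
Let $\Lambda$ be a finite-valued stationary process. Suppose that for arbitrarily large $n$ there are two sets of words of length $n$, each of probability at least $0.4$, at Hamming distance at least $3n/4$ from each other. Then $\Lambda$ is not a factor of i.i.d.
\end{lemma}

\begin{proof}
Otherwise there is a finite-range function $\Lambda'$ of an i.i.d.\ process with $\Pr(\Lambda_0\ne\Lambda'_0)\le10^{-3}$. Let $F$ be the Hamming distance to the first set, divided by $n$. The Efron--Stein inequality gives $\operatorname{Var}F(\Lambda'_{[0,n)})=O(1/n)$. By Markov's inequality, $|F(\Lambda_{[0,n)})-F(\Lambda'_{[0,n)})|\le0.1$ with probability at least $0.99$. So each of the events $F(\Lambda'_{[0,n)})\le0.1$ and $F(\Lambda'_{[0,n)})\ge0.65$ has probability at least $0.39$. This is a contradiction for large $n$.
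\end{proof}

\begin{lemma}\label{lem:shearer}
Let $\lambda$ be a countable product measure and $H(\nu|\lambda)<\infty$. Let $S$ be a random set that contains each coordinate with probability at least $\delta$. Then the marginals outside $S$ satisfy
$$\mathbb E\,H(\nu_{S^c}|\lambda_{S^c})\le(1-\delta)H(\nu|\lambda).$$
\end{lemma}

\begin{proof}
By the chain rule $H(\nu|\lambda)=\sum_ah_a$, where $h_a$ is the conditional relative entropy of coordinate $a$ given the earlier ones. Since $\lambda$ is a product, conditioning on fewer coordinates can only decrease this quantity. Hence $H(\nu_{S^c}|\lambda_{S^c})\le\sum_{a\notin S}h_a$.
\end{proof}

\section{Example 1: The nested doors process}

In this section we construct the measure to which our PCA will converge. We give the definition, explain it informally, and then study it in a series of lemmas.

For $k\geq0$ set
$$m_k=2^{k+20},\qquad L_0=1,\qquad p_k=3L_km_k^{m_{k+1}+1},\qquad L_{k+1}=m_kp_k.$$
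Let $\Sigma_k=\{1,\dots,m_k^2\}$ and let $A_k$ be the set of subsets of $\Sigma_k$. For $y\in A_k^\ZZ$ we use the following names.
\begin{itemize}
\item A site $u$ is a \emph{door} if $y_u\ne\emptyset$, and the elements of $y_u$ are its \emph{keys}.
\item The \emph{label} of a door is $\lambda$ if $y_u=\{\lambda\}$ with $\lambda\le m_k$. Every other door has label $1$.
\item A \emph{room} is an interval $[v,v')$, where $v<v'$ are consecutive doors.
\item A \emph{crowd} is a pair of doors at distance less than $L_k$. A \emph{void} is an interval of $10L_k$ sites without doors.
\item $y$ is \emph{legal} if it has no crowds and no voids. Its rooms then have lengths in $[L_k,10L_k]$.
\end{itemize}

Since $\log_2L_k\le4(k+20)m_k$, we can computably choose distinct \emph{codewords} $c_k(a,o)\subseteq\Sigma_k$, all of size $m_k^2/2$, for $a\in\Sigma_{k+1}$ and $0\le o<100L_k$. We say that a site $u$ of $y$ \emph{represents} $(v,a)$ if, for some $o$,
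$$u=v+300L_ka+o\quad\text{and}\quad c_k(a,o)\subseteq y_u.$$
Such a site lies in $v+I_a$, where $I_a=300L_ka+[0,100L_k)\subseteq[300L_k,p_k/2)$. Define $D_k:A_k^\ZZ\to A_{k+1}^\ZZ$ by
$$D_k(y)_v=\{a\in\Sigma_{k+1}:\text{some site of $y$ represents }(v,a)\}.$$
The \emph{levels} of $x\in A_0^\ZZ$ are $x^{(0)}=x$ and $x^{(k+1)}=D_k(x^{(k)})$. Note that $x^{(k)}_v$ depends only on $x_{[v,v+L_k)}$. We say that $x$ is \textbf{$K$-legal} if $x^{(0)},\dots,x^{(K)}$ are legal.

Given a legal $z\in A_{k+1}^\ZZ$, we now choose a random $y\in A_k^\ZZ$ in two steps. Write $L=L_k$ and $m=m_k$. Within each step the choices are independent.

\emph{Step 1.} Each door $v$ of $z$ receives a number $e(v)$. With probability $1-1/m$ it is uniform in $[0,L)$, and otherwise it is uniform in $[0,10L)$.

\emph{Step 2.} Each room $[v,v')$ of $z$ receives a \emph{filling}. This is a word on $[v,v')$ such that:
\begin{itemize}
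\item its first door is $v+e(v)$;
\item the distances between its consecutive doors, and from its last door to $v'+e(v')$, lie in $[L,10L]$;
\item the pairs represented by its sites are exactly the pairs $(v,a)$ with $a\in z_v$.
\end{itemize}
Fillings exist. Put $c_k(a,0)$ at $v+300La$ for $a\in z_v$, put singletons at $v+e(v)$ and $v'+e(v')-10L$, and subdivide the spaces between these doors with more singletons.

If $e(v),e(v')<L$, then with probability $1-1/m$ we use the following filling. Let $\lambda$ be the label of $v$. For $0\le j<\lfloor(v'-v)/3L\rfloor$, call $v+3Lj+[0,L)$ the $j$th \emph{slot}. The door of slot $0$ is $v+e(v)$, and every other slot gets one door, at an independent uniform position. If $j=100a$ with $a\in z_v$, this door carries the codeword that represents $(v,a)$. Otherwise its only key is
$$d_\lambda(j)=1+\big(\lfloor j/m^\lambda\rfloor\bmod m\big).$$
In all remaining cases we choose uniformly among all fillings.

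We call the room \emph{standard} if the first option was taken for $e(v)$, for $e(v')$ and for the filling. This has probability at least $1-3/m$. Given that the room is standard, its doors are independent and uniform in their slots.

Let $Q_k(\cdot|z)$ be the law of $y$. For a legal $z\in A_K^\ZZ$, let $\mu_z$ be the measure on $A_0^\ZZ$ obtained by applying $Q_{K-1},\dots,Q_0$ in this order.

Informally, the construction works as follows.
\begin{itemize}
\item A door of high level is not written at any fixed site. It is remembered by doors of the previous level, whose positions are random.
\item The label of a door sets the speed at which labels change inside its room. Hence two rooms with different labels disagree almost everywhere.
\item Every label produces all lower labels equally often. Hence a bounded window reveals almost nothing about a high level.
\item The non-standard choices give positive weight to every legal arrangement. This will let us move between arrangements one key at a time.
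\end{itemize}

\begin{lemma}\label{lem:basic}
Let $z\in A_K^\ZZ$ be legal.
\begin{enumerate}
\item The support of $\mu_z$ is the set $X_z$ of $K$-legal $x$ with $x^{(K)}=z$. For $x\in X_z$ and $N\ge1$, the cylinder of $x_{[-N,N]}$ has measure at least $e^{-C_KN}$, where $C_K$ depends only on $K$.
\item $\mu_z$ is the law of a function of $z$ and of an i.i.d.\ sequence $(U_j)$. Its $i$th coordinate depends only on $z_j$ and $U_j$ with $|j-i|\le11L_K$.
\item $\mu_z$ is a Markov field of finite range. If $x,x'\in X_z$ differ only at $b$, the ratio $\rho(x,x')$ of the conditional probability of $x'_b$ to that of $x_b$, given all other sites, is a positive rational. It is computable from the sites within $40L_k$ of $b$, by a formula independent of $K$, for any $k\le K$ with $x^{(k)}=x'^{(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $I_a\subseteq[300L_k,p_k/2)$, the legal preimages under $D_k$ of a legal configuration are exactly the concatenations of fillings. A point $x\in X_z$ determines all the numbers $e(v)$ and all the fillings, at all levels below $K$. Each of these has a positive rational conditional probability, taken from a finite list. This gives (1).

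The content of a room depends only on its two ends and on the choices attached to them, and $10(L_1+\dots+L_K)\le11L_K$. This gives (2).

For (3), $\rho(x,x')$ is the ratio of the products of these conditional probabilities. The two products differ only in factors that belong to rooms near $b$ of levels at most $k$.
\end{proof}

The next lemma says that the high levels are locally forgotten. Define a law $\nu_k$ on words indexed by $[-12L_k,12L_k]$ as follows. Choose $\phi$ uniform in $[0,3L_k)$ and $\ell$ uniform in $[1,m_k]$. Put one door with key set $\{\ell\}$ uniformly in each interval $\phi+3L_kj+[0,L_k)$, making all these choices independently.

\begin{lemma}\label{lem:forget}
There is an integer $C$ such that, for every $K\ge k+2$ and every legal $z\in A_K^\ZZ$, the law of $x^{(k)}_{[-12L_k,12L_k]}$ under $\mu_z$ is within $C/m_k$ of $\nu_k$.
\end{lemma}

\begin{proof}
By conditioning we may assume $K=k+2$. Write $L=L_k$, $m=m_k$, $p=p_k$ and $L'=L_{k+1}=mp$. We will discard several events of probability $O(1/m)$.

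At most two rooms of $z$ meet $[-10L',10L']$, and we may assume that they are standard. Then the doors of level $k+1$ near the origin are independent and uniform in slots of length $L'$, and the slots determine their labels. For a slot $S$, let $B_S$ be the event that its door $v$ satisfies $v\le-2p$ and the door $v'$ of the next slot satisfies $v'\ge2p$. Only $O(1)$ of these disjoint events are possible, and their union has probability $1-O(p/L')$. Given $B_S$, the door $v$ is uniform in a subinterval of $S$. After discarding fewer than $p$ points of this subinterval, at a cost of at most $p/L'$, the door $v$ is uniform modulo $p$. Its label $\lambda$ is fixed by $S$.

We may also assume that $[v,v')$ is standard. The window $[-12L,12L]$ is farther than $p$ from both ends of this room, so it meets no slot with a codeword. The slots that it meets have indices within $5$ of $j_0=\lfloor-v/3L\rfloor$. Since $3Lm^{\lambda+1}$ divides $p$, the residues $v\bmod3L$ and $j_0\bmod m^{\lambda+1}$ are independent and uniform. Thus $d_\lambda(j_0)$ is uniform and independent of $v\bmod 3L$. Except with probability $10/m$, it is the label of all these slots.
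\end{proof}

By Lemma \ref{lem:basic}(2), applying $Q_{k-1},\dots,Q_0$ to $\nu_k$ gives a law $\pi_k$ on $A_0^{[-L_k,L_k]}$. It has computable rational weights, and
\begin{equation}\label{eq:close}
\text{the marginal of $\mu_z$ on $[-L_k,L_k]$ is within $C/m_k$ of $\pi_k$}
\end{equation}
for every legal $z$ of level $K\ge k+2$. Hence $\mu_z$ converges weakly to a measure $\pi$ as $K\to\infty$, uniformly in $z$. We call $\pi$ the \textbf{nested doors process}. It is shift-invariant, because $z\mapsto\mu_z$ commutes with the shift. Since $z\mapsto\mu_z$ is also continuous, for every $k$ we have
\begin{equation}\label{eq:mixture}
\pi=\int\mu_{x^{(k)}}\,d\pi(x).
\end{equation}

\begin{theorem}\label{thm:static}
The nested doors process is not a factor of i.i.d.
\end{theorem}

\begin{proof}
Let $\Lambda_k(i)$ be the label of the last door of level $k$ in $(-\infty,i]$. We will apply Lemma \ref{lem:conc} to $\Lambda_0$, which is a factor of $\pi$.

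Let $v$ be the last door of level $k+1$ in $(-\infty,i]$, let $\lambda$ be its label, and let $j=\lfloor(i-v)/3L_k\rfloor$. Call $i$ \emph{$k$-bad} if $\Lambda_k(i)\ne d_\lambda(j)$. This can only happen if the room of $v$ is not standard, or $i$ is within $p_k$ of a door of level $k+1$, or $m_k$ divides $j$. By \eqref{eq:mixture} and shift-invariance, these events have probabilities at most $3/m_k$, $3/m_k$ and $2/m_k$.

Fix a large $K$ and let $n=\lfloor L_K/100\rfloor$. Let $G$ be the event that $(0,n)$ contains no door of level $K$, and that there are at most $n/10$ pairs $(i,k)\in[0,n)\times[0,K)$ with $i$ $k$-bad. By Markov's inequality $\pi(G)\ge0.98$. Split $G$ into $G_1$ and $G_2$ according to whether $\Lambda_K(0)\le m_K/2$. By Lemma \ref{lem:forget}, both parts have probability at least $0.4$.

Take $x\in G_1$ and $x'\in G_2$. Let $a_k$ be the number of $i\in[0,n)$ with $\Lambda_k(i)=\Lambda'_k(i)$, so that $a_K=0$. For $k<K$, cut $[0,n)$ at the doors of level $k+1$ of both points. This gives at most $2n/L_{k+1}+3$ pieces.

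Consider a piece $J$ on which the two labels of level $k+1$ differ, say $\lambda<\lambda'$. The sequence $i\mapsto d_\lambda(\lfloor(i-v)/3L_k\rfloor)$ has period $3L_km_k^{\lambda+1}$ and takes each value with frequency $1/m_k$. The corresponding sequence for $\lambda'$ is constant on consecutive intervals of length $3L_km_k^{\lambda'}$. This length is a multiple of that period and is at most $L_{k+1}/m_k^2$. So the two sequences agree on at most $|J|/m_k+2L_{k+1}/m_k^2$ sites of $J$. Since $L_{k+1}\le200n$, the sum over all pieces is at most $2n/m_k$. Therefore
$$a_k\le a_{k+1}+\frac{2n}{m_k}+\#\{i\in[0,n):i\text{ is $k$-bad for $x$ or $x'$}\}.$$
Adding these inequalities gives $a_0\le n/5+\sum_k2n/m_k\le n/4$, as required.
\end{proof}

\section{Example 2: The nested doors PCA}

We will now build a PCA that converges to the nested doors process. First we define random operations of unbounded range. Then we describe a local rule that performs them, and finally we prove convergence.

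A \emph{flip} adds or removes one key at one site. A \emph{fault} of $x\in A_0^\ZZ$ is a crowd or a void of some level $x^{(k)}$. A crowd of level $k$ has \emph{rank} $2k$, and a void of level $k$ has rank $2k+1$.

\begin{definition}
For $k\ge1$, the \textbf{operation of order $k$ at $b$} chooses a uniform key of $\Sigma_0$ and proposes the corresponding flip $x\to x'$ at $b$. It looks at the faults of level at most $k$ contained in $[b-50L_k,b+50L_k]$.
\begin{enumerate}
\item Suppose $x$ has such faults, and let $j$ be their least rank. If the flip creates no fault of rank at most $j$, it is accepted with probability $1/2$.
\item Suppose neither $x$ nor $x'$ has such faults, and $x^{(k)}=x'^{(k)}$. Write $\rho(x,x')=\alpha/\beta$ in lowest terms, using the local formula of Lemma \ref{lem:basic}(3). The flip is accepted with probability $\alpha2^{-M_k}$, where $M_k\geq1$ is a computable integer that makes all these probabilities at most $1/2$.
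\end{enumerate}
In all other cases the flip is rejected.
\end{definition}

Every fault of level at most $k$ that the flip can create or destroy lies in the above interval. The operation reads only sites within $60L_k$ of $b$, and it is computable from these sites and finitely many fair coins. By detailed balance, it preserves $\mu_z$ for every legal $z$ of level $K\ge k$. By \eqref{eq:mixture}, it preserves $\pi$.

Consider a one-tape Turing machine with work tracks, a read-only data track over $A_0$, and a read-only track of fair coins. We call it \emph{admissible} if there are times $n_1<n_2<\cdots$, independent of the read-only tracks and with $n_k\ge60L_k$, such that the following holds. The machine is in an output state exactly at these times. At time $n_k$ its head is at the origin, and its state displays the symbol left at the origin by the operation of order $k$.

Given an admissible machine, we define a PCA $\Phi$ of radius $1$. Each site holds a \emph{data symbol} in $A_0$ and a \emph{work cell}. A work cell is dead or alive. A living cell is new or old. It stores a type in $\{\rhd,\bullet,\lhd\}$, an arming bit, and one tape cell of the machine, possibly with the head.

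At each step, site $i$ draws independently a uniform \emph{control symbol} in $\{\rhd,\bullet,\lhd,\cc,\ff\}$, a fair arming bit and a fair coin. Its \emph{parents} are the previous work cells at $i-1$, $i$ and $i+1$.
\begin{itemize}
\item If the symbol is $\rhd$, $\bullet$ or $\lhd$, the work cell becomes new and takes that type. It stores the arming bit, and its tape cell holds the data symbol and the coin. If the type is $\bullet$, it also gets the head, in its initial state.
\item Suppose the symbol is $\cc$. If the parents are all new or all old, and their types are three consecutive letters of $\cdots\rhd\rhd\bullet\lhd\lhd\cdots$, the cell becomes old. It keeps its type and bit, and simulates one step of the machine (conflicts between heads are resolved in any fixed way). Otherwise it dies.
\item If the symbol is $\ff$, the cell dies. If it had type $\bullet$, arming bit $1$ and the head in an output state, then it \emph{fires}: the data symbol is replaced by the output.
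\end{itemize}
Data symbols change only by firing.

Informally, the machine computes inside a shrinking triangle of space-time, and one unlucky control symbol stops it. The longer the computation, the more rarely it gets through.

A \textbf{tent} of order $k$ with base $(b,s)$ is the following pattern of control symbols:
\begin{itemize}
\item the word $\rhd^{n_k}\bullet\lhd^{n_k}$, centred at $b$, at time $s$;
\item the symbol $\cc$ at every $(i,t)$ with $t>s$ and $|i-b|\le n_k-(t-s)$;
\item the symbol $\ff$ at $(b,s+n_k+1)$.
\end{itemize}
It is \emph{armed} if the arming bit drawn at $(b,s)$ is $1$.

\begin{lemma}\label{lem:tents}
Distinct tents are disjoint. An armed tent of order $k$ with base $(b,s)$ fires the result of the operation of order $k$ at $b$, applied to the data read at time $s$. Every other firing comes from a column that has received only the symbol $\cc$ since the process started.
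\end{lemma}

\begin{proof}
The column below a cell of a tent determines the base time. At a given time, two words $\rhd^n\bullet\lhd^n$ with different centres cannot overlap. The position of $\ff$ then determines the order. This proves the first claim.

Adjacent old cells share a parent. By induction, the three parents of an old cell therefore descend from new cells of one and the same time, unless they descend from the initial state. So a living cell of type $\bullet$ that was new $n$ steps ago is the top of a triangle with base $\rhd^n\bullet\lhd^n$. It holds the content of the origin after $n$ steps of the machine. The other two claims follow.
\end{proof}

We now show that flips suffice to repair faults and to move inside $X_z$. The key set of a door can be changed from $w$ to any non-empty $w'$ by flips. We remove all keys but one, exchange that key for a key of $w'$ by passing through a set of size two, and add the remaining keys. We call this \emph{rekeying}. Every codeword that appears on the way is contained in $w$ or in $w'$.

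If $y\in A_k^\ZZ$ and $z\in A_{k+1}^\ZZ$ are legal, then the intervals $v+I_a$, for doors $v$ of $z$ and $a\in\Sigma_{k+1}$, are pairwise disjoint. Each of them contains at least ten doors of $y$.

\begin{lemma}\label{lem:lift}
Let $x$ be $k$-legal, and suppose that a flip at $v$ turns $x^{(k)}$ into a legal $z'$. There is a sequence of flips of $x$ in $[v,v+L_k)$ that changes level $k$ to $z'$. Along it, level $k$ takes no third value, and the doors of the lower levels stay in place.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Let $k\ge1$ and let $a$ be the flipped key. To remove $a$, reduce every door of level $k-1$ that represents $(v,a)$ to a singleton. By disjointness, these doors represent nothing else. To add $a$, choose any door of level $k-1$ in $v+I_a$. By disjointness for $z'$, it contains no codeword. Rekey it to the codeword that represents $(v,a)$. In both cases we have used flips between legal configurations of level $k-1$, and we apply the induction hypothesis to each of them.
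\end{proof}

\begin{lemma}\label{lem:repair}
Suppose that $x$ has a fault of level $k$ and rank $j$, and no faults of smaller rank. Then this fault can be removed by flips within $10L_k$ of it, none of which creates a fault of rank at most $j$.
\end{lemma}

\begin{proof}
For $k=0$, empty one door of the crowd, or add a key in the middle of the void. Let $k\geq1$. By Lemma \ref{lem:lift}, it is enough to rekey doors of level $k-1$.

If $v$ belongs to the crowd, reduce every door of level $k-1$ in $[v,v+p_{k-1})$ to a singleton. This only removes keys from level $k$, and it empties $v$. If $v$ is the middle of the void, choose a door of level $k-1$ in $v+I_1$. It contains no codeword, since a codeword would produce a door in the void. Rekey it so that it represents $(v,1)$.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $z$ be legal of level $K$, and let $x,x'\in X_z$ agree outside a finite interval $I$. Then they are joined by a sequence of flips inside $X_z$, at sites whose distance to $I$ is bounded in terms of $K$.
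\end{lemma}

\begin{proof}
It is enough to prove the corresponding statement for one level: two legal $y,y'\in A_k^\ZZ$ that agree outside $I$ and have the same legal image $z$ are joined by nearby flips, through legal preimages of $z$. Indeed, we can then match level $K-1$ using Lemma \ref{lem:lift}, and continue by induction on $K$. Write $L=L_k$.

We first join the two sets of doors by single insertions and deletions that keep all distances in $[L,10L]$. In both sets, subdivide every room that comes within $20L$ of $I$ into rooms with lengths in $[L,2L)$, treating common rooms in the same way. Call the resulting sets $S$ and $S'$, and put
$$S_c=\big(S'\cap(-\infty,c-L]\big)\cup\big(S\cap[c,\infty)\big).$$
Let $c$ run from $\min I-11L$ to $\max I+12L$. The first of these sets differs from $S$ by at most one point, and the last differs from $S'$ by at most one point. To pass from $S_c$ to $S_{c+1}$, delete $c$ and then insert $c+1-L$, when necessary. All distances stay in $[L,10L]$.

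Each of these steps can be made without changing $z$. To insert a door, add one key. To delete a door that represents $(v,a)$, first make another door of $v+I_a$ represent $(v,a)$, and then remove the keys. Any other door can be deleted directly.

It remains to match the keys. Doors outside the intervals $v+I_a$ with $a\in z_v$ contain no codewords, and we rekey them directly. In such an interval, choose a door $u$ that represents $(v,a)$ in $y'$. Make some other door a representative, give $u$ its final keys, and then rekey all the others.
\end{proof}

Fix $K\ge2$ and integers $n_1<\dots<n_K$ with $n_k\ge60L_k$. The \textbf{model of order $K$} is the following process $(\xi^s)_{s\ge0}$ on $A_0^\ZZ$. Draw control symbols and arming bits as above. To obtain $\xi^{s+1}$ from $\xi^s$, apply the operation of order $k$ at $b$ for every armed tent of order $k\le K$ with base $(b,s)$. These operations read disjoint intervals and use independent coins.

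\begin{proposition}\label{prop:model}
There is $T\ge n_K+2$ with the following property. For every $\xi^0$, and conditionally on any values of the control symbols at the times in $[0,n_K+2)\cup[T,\infty)$, the law of $\xi^T$ on $[-L_{K-2},L_{K-2}]$ is within $(C+1)/m_{K-2}$ of $\pi_{K-2}$. The least such $T=T(n_1,\dots,n_K)$ is computable.
\end{proposition}

\begin{proof}
For a given $T$, the property involves finitely many rational probabilities, so it is decidable. We only have to prove existence. Constants may depend on $K$ and $n_1,\dots,n_K$.

\emph{Part 1: sweeps.} Fix $\ell$ larger than $100L_K$ plus twice the bound in Lemma \ref{lem:connect}. Divide time into slabs $[q\tau,(q+1)\tau)$, where $\tau$ is a large constant. Let $\mathcal G_q$ be generated by the control symbols before time $q\tau+n_K+2$ and the arming bits before time $q\tau$. It determines all operations applied before time $q\tau$, apart from their coins.

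For an interval $J$ of length $\ell$, fix a list of tents of order $K$, one above the other, inside the times $[q\tau+n_K+2,(q+1)\tau)$. Their centres run through $J$ from left to right, $|A_0|^\ell$ times. This is possible if $\tau$ is large. We say that $J$ is \emph{swept} in slab $q$ if these tents occur and are armed, and all other arming bits of the slab within $2n_K$ of $J$ are $0$. This event is independent of $\mathcal G_q$ and has a fixed probability $\delta_0>0$.

The operations of a sweep commute with the other operations of the slab, so we may apply them first. Suppose that a configuration can be reached from the present one by flips in $J$, each of which the operation of order $K$ can accept. Then it can be reached with at most $|A_0|^\ell$ such flips. Every operation does nothing with probability at least $1/2$. Hence the sweep produces that configuration with probability at least some constant $\delta_1\in(0,1)$.

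Let $T=((2K+3)R+1)\tau$, with $R$ large, and $N=L_K+60L_KT$. At any stage, we may change the configuration outside $[-N,N]$ without affecting $\xi^T$ on $[-L_K,L_K]$. The events used below do not involve the control symbols at times $\ge T$.

\emph{Part 2: repair.} Replace $\xi^0$ outside $[-N,N]$ by a $K$-legal configuration. We consider only faults of level at most $K$. An operation can create a fault of rank $j$ only within a bounded distance of a fault of smaller rank. By induction on the rank, only $O(N)$ different faults can ever occur.

Suppose that all faults of rank less than $j$ have disappeared. Then no fault of rank at most $j$ is created again. By Lemma \ref{lem:repair} and Part 1, each fault of rank $j$ disappears in each slab with conditional probability at least $\delta_0\delta_1$. There are $2K+2$ ranks. Hence, after $(2K+2)R$ slabs, the configuration is $K$-legal except with probability $O(N)(1-\delta_0\delta_1)^R$.

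\emph{Part 3: equilibrium.} Condition on $\mathcal G_{(2K+2)R}$ and on the $K$-legal configuration $x$ reached at that time, and let $z=x^{(K)}$. Replace $x$ by a sample of $\mu_z$ conditioned to agree with $x$ on $[-N,N]$. By Lemma \ref{lem:basic}(1), its relative entropy with respect to $\mu_z$ is $O(N)$. Let $\eta_q$ be the conditional law of $\xi^{q\tau}$ given $\mathcal G_q$. We claim that, for some constant $\delta>0$,
\begin{equation}\label{eq:contract}
\mathbb E\big[H(\eta_{q+1}|\mu_z)\,\big|\,\mathcal G_q\big]\le(1-\delta)H(\eta_q|\mu_z).
\end{equation}

For $a\in\ZZ$, let $V_a=[a-11L_K,a+11L_K]$ and let $J_a$ be an interval of length $\ell$ centred at $a$. Let $R_a$ be the kernel that resamples $V_a$ from $\mu_z$ conditioned on the other sites. By Lemma \ref{lem:connect} and Part 1, the kernel of a sweep of $J_a$ on $X_z$ has the form $\delta_1R_a+(1-\delta_1)R'_a$, where $R'_a$ is a Markov kernel. It preserves $\mu_z$, because the sweep and $R_a$ do.

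Fix an integer $\ell'$ much larger than $\ell+n_K$, and choose a uniform residue class modulo $\ell'$. For every $a$ in this class such that $J_a$ is swept, toss a coin with success probability $\delta_1$ to decide between $R_a$ and $R'_a$. Let $S$ be the set of $a$ for which $R_a$ is chosen. Given $\mathcal G_q$, every $a$ belongs to $S$ with probability $\delta=\delta_0\delta_1/\ell'$.

Given all these choices and $\mathcal G_{q+1}$, the slab acts as $\prod_{a\in S}R_a$ followed by a kernel that preserves $\mu_z$. The latter cannot increase relative entropy. By the Markov property, the former replaces the density $f$ of $\eta_q$ by its conditional expectation given the sites outside $\bigcup_{a\in S}V_a$. By Lemma \ref{lem:basic}(2), these sites are functions of $(U_a)_{a\notin S}$. Now regard $f$ as a density with respect to the product law of $(U_a)$. The resulting relative entropy is at most that of its marginal outside $S$. Lemma \ref{lem:shearer} and convexity give \eqref{eq:contract}.

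We apply \eqref{eq:contract} to $R$ slabs. The last slab does not increase relative entropy, whatever its control symbols are. So the expected relative entropy at time $T$ is $O(N)(1-\delta)^R$.

Since $N=O(R)$, both this bound and the bound of Part 2 tend to $0$ as $R\to\infty$. Pinsker's inequality and \eqref{eq:close} finish the proof.
\end{proof}

\begin{lemma}\label{lem:machine}
There is an admissible machine with $n_{K+1}\ge T(n_1,\dots,n_K)$ for all large $K$.
\end{lemma}

\begin{proof}
The machine works in stages, and marks the cells that it visits. Suppose it has visited $s$ cells by its $K$th output. It computes the maximum of $T(n'_1,\dots,n'_K)$ over all allowed tuples with $n'_K\le2^{2^s}$ (taking $0$ if $K<2$ or there are none). It waits that many steps, and at least $60L_{K+1}$.

It then lists all possible inputs of the operation of order $K+1$, together with their results. It compares each of them in full with the read-only tracks, keeps the matching result in its state, returns to the origin and outputs. The motion of the head does not depend on the read-only tracks.

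The machine never repeats a configuration, so $n_K$ is at most exponential in $s$. Hence $n_K\le2^{2^s}$ for large $K$.
\end{proof}

The \textbf{nested doors PCA} is the PCA $\Phi$ associated with this machine.

\begin{theorem}\label{thm:main}
The nested doors PCA is uniformly ergodic, and the data layer of its invariant measure is the nested doors process. Consequently, its invariant measure has the K property but is not a factor of i.i.d. In particular, it is not Bernoulli.
\end{theorem}

\begin{proof}
Let $\Pi_h$ be the law after $h+1$ steps of $\Phi$, starting from data with law $\pi$ and dead work cells. Condition on the control symbols and the arming bits. A tent with an earlier base that writes at a site read by another tent has already fired when that site is read, because tents are disjoint. So the final data are obtained by applying the operations of the tents that have fired, in the order of their base times. Each of them preserves $\pi$. Thus the data layer of $\Pi_h$ is $\pi$.

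Fix $r$ and $h$. Let $K$ be so large that $L_{K-2}>r+h+1$, $n_{K+1}>h+1$ and $T:=T(n_1,\dots,n_K)\le n_{K+1}$. Let $Y$ be a trajectory of $\Phi$ with an arbitrary initial state. Take $t>T+h+n_{K+1}+2$, and put $u=t-h$ and $s=u-T$. We compare $Y$ with two processes that use the same random symbols.

The process $Y'$ equals $Y$ before time $s$. From then on, it ignores every firing that does not come from a tent of order at most $K$. By Lemma \ref{lem:tents}, an ignored firing requires $n_{K+1}$ consecutive symbols $\cc$ in one column. So $Y$ and $Y'$ agree on $[-r,r]$ at time $t$, except with probability
$$O\big((T+h+r)^2\big)\,5^{-n_{K+1}},$$
which tends to $0$ as $K\to\infty$.

For $w\ge s$, let $\xi^w$ be the data of $Y'$ at time $w-1$, updated in advance with the pending firings of the armed tents of order at most $K$ whose base time is less than $w$. If the control symbol at $(i,w)$ is $\rhd$, $\bullet$ or $\lhd$, no such firing is pending at $i$. So the new cell at $(i,w)$ reads $\xi^w_i$. Therefore $(\xi^w)_{w\geq s}$ is the model of order $K$. Its initial value $\xi^s$ depends only on the past and on the control symbols at times $[s,s+n_K+2)$.

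Moreover, $\xi^u$ does not involve the arming bits or coins drawn at times $\ge u$. By Proposition \ref{prop:model} and \eqref{eq:close}, conditionally on all the random symbols drawn at times $\ge u$, the law of $\xi^u$ on $[-L_{K-2},L_{K-2}]$ is within $(2C+1)/m_{K-2}$ of the marginal of $\pi$.

Let $Y''$ be the trajectory of $\Phi$ that starts at time $u-1$ with data $\xi^u$ and dead work cells. By the previous paragraph, its law on $[-r,r]$ at time $t$ is within $(2C+1)/m_{K-2}$ of the marginal of $\Pi_h$.

New cells read the same data in $Y'$ and $Y''$. Computations that started at different times never mix, and no tent of order greater than $K$ fits between the times $u$ and $t$. By induction on time, $Y'$ and $Y''$ agree at a site as soon as its column has received a symbol other than $\cc$ at a time $\geq u$. So they agree on $[-r,r]$ at time $t$, except with probability $(2r+1)5^{-h}$.

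Letting $K\to\infty$, we conclude that
$$\limsup_{t\to\infty}\ \sup_{Y^0}\ \big\|\operatorname{Law}\big(Y^t_{[-r,r]}\big)-(\Pi_h)_{[-r,r]}\big\|_{TV}\le(2r+1)5^{-h}.$$
Since $r$ and $h$ are arbitrary, the laws converge uniformly on every window to one measure, $\Pi=\lim_h\Pi_h$. Its data layer is $\pi$. The remaining statements follow from Proposition \ref{prop:K} and Theorem \ref{thm:static}.
\end{proof}

Running independent copies of $\Phi$ on parallel lines gives a uniformly ergodic PCA on $\ZZ^d$, for every $d$. Its invariant measure is not a factor of i.i.d.\ either, since otherwise its restriction to one line would be.

Our construction relies on the fact that an operation of low order never damages a legal high level. Noise would destroy this property, which leads to the following question.

\begin{question}
Is there an ergodic PCA with strictly positive transition probabilities whose invariant measure is not Bernoulli?
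\end{question}

\end{document}
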